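\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\e}{{\varepsilon}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The magnetic Aharonov-Bohm effect\\ without geometric optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the magnetic Aharonov-Bohm effect for any number of
obstacles, of any shape, in $\R^n$, $n\geq 2$. For each closed contour we find
an initial state that lies far from the obstacles, is the same for all magnetic
potentials, and produces on a prescribed ball the probability density
$4\sin^2\frac{\alpha}{2}+O(\e)$, where $\alpha$ is the flux of the contour.
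All fluxes are recovered modulo $2\pi$. The proof is one duality argument on the
universal cover, and no asymptotic solutions are constructed.
\end{abstract}

\section{Introduction.}

Let $\Omega\subset\R^n$, $n\geq 2$, be a finite union of bounded obstacles whose
exterior $M=\R^n\setminus\overline\Omega$ is connected. In units where
$h=2m=e=c=1$, an electron in $M$ is described by
\begin{equation}                                        \label{eq:1.1}
i\frac{\partial u}{\partial t}=H_Au,\qquad
H_A=\big(-i\nabla-A(x)\big)^2+V(x),
\end{equation}
\begin{equation}                                        \label{eq:1.2}
u\big|_{\partial\Omega}=0,\qquad u(x,0)=u_0(x).
\end{equation}
Suppose that $\operatorname{curl}A=0$ in $M$. Aharonov and Bohm [AB] observed
that the electron is nevertheless affected by the fluxes
\begin{equation}                                        \label{eq:1.3}
\alpha_A(\gamma)=\int_\gamma A\cdot dx\pmod{2\pi}
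\end{equation}
of the closed contours $\gamma\subset M$. This is the magnetic AB effect.

There are proofs based on scattering theory ([AB], [N], [W]), on the lowest
eigenvalue ([He]) and on inverse boundary value problems (see the survey [E3]).
Fast wave packets passing through a toroidal magnet were analyzed in [BW].
Eskin [E1], [E2] gave a direct proof by exhibiting solutions of (\ref{eq:1.1}),
(\ref{eq:1.2}) such that
\begin{equation}                                        \label{eq:1.4}
|u(x,t)|^2=4\sin^2\frac{\alpha_A(\gamma)}{2}+O(\e)
\end{equation}
near some point. He builds geometric optics solutions of the wave equation,
converts them into solutions of (\ref{eq:1.1}) by Kannai's formula and stationary
phase, and estimates the remainder. For several obstacles he uses rays
reflected at $\partial\Omega$. One then needs enough such rays to separate the
fluxes. This is a condition on the geometry, since a nonconvex obstacle can hide
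an open set from all rays that come from infinity (Livshits' example, see [C]).

Here we obtain (\ref{eq:1.4}) for every contour, every configuration of obstacles
and every $n\geq2$ by a single argument, with no rays and no large parameter.
On the universal cover of $M$ all the operators $H_A$ become the same operator
$-\Delta+V$. This lets us apply the Hahn-Banach theorem to all potentials $A$ at
once. Apart from the spectral theorem and interior elliptic regularity, the only
substantial tool is the classical unique continuation theorem for $\Delta z=qz$.
The price is that the initial state is not given by a formula.

The individual devices are known. The use of the covering space for the AB effect
goes back to Schulman [S], and the duality between approximation and unique
continuation to Lax [La] and Malgrange [Mal]. The closest earlier argument is in
[E1, \S5.4]. There, for one fixed potential, duality and a uniqueness lemma with
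data at two times are used to approximate geometric optics solutions that have
already been constructed. Step 1 below is a half-space version of that lemma (see
also [Z]). Steps 2 and 3 follow the method of continuing analytically in time and
passing to an elliptic equation, as in [Mas] and [Li]. We prove all three steps in
full. What we add is that duality, applied uniformly in $A$, makes geometric optics
unnecessary.

The paper is organized as follows. In \S2 we state the main theorem, and in \S3 we
prove it. The short \S4, which is independent of the rest, treats the electric AB
effect. The time-dependent and gravitational problems of [E1, \S\S5, 6] are not
considered.

\section{The magnetic AB effect}

We fix a real bounded $V\in C^\infty(M)$ that vanishes for large $|x|$, and put
$b=\sup|V|$. Let $\A$ be the set of all real smooth vector fields $A$ on $M$ with
$\operatorname{curl}A=0$. As usual, the Dirichlet condition means that $H_A$ is the
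Friedrichs extension from $C_0^\infty(M)$. Thus $H_A\geq -b$, and the solution of
(\ref{eq:1.1}), (\ref{eq:1.2}) is $e^{-itH_A}u_0$.

Two potentials are gauge equivalent if $A'=A-ig^{-1}\nabla g$ for a smooth $g$ with
$|g|=1$. In that case $H_{A'}=gH_Ag^{-1}$. Gauge equivalence holds if and only if
$\alpha_{A'}(\gamma)-\alpha_A(\gamma)\in2\pi\Z$ for all closed $\gamma$. Indeed,
this is the condition for $\exp\big(i\int^x(A'-A)\cdot dx\big)$ to be single valued.

Choose any closed ball $K\subset M$, where the electron will be observed. Choose a
half-space
$$
S=\{x:\ x_1>R\},
$$
where it will be prepared, with $R$ so large that $S$ is disjoint from
$\overline\Omega$, $K$ and $\operatorname{supp}V$. Fix $x^*\in S$, and let $\Phi_A$
be the function on $S$ with $\nabla\Phi_A=A$, $\Phi_A(x^*)=0$. For
$f\in C_0^\infty(S)$ put
\begin{equation}                                        \label{eq:2.1}
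u_A^f(\cdot,t)=e^{-itH_A}\big(e^{i\Phi_A}f\big).
\end{equation}
The factor $e^{i\Phi_A}$ only accounts for the gauge, and it equals $1$ in a gauge
where $A=0$ in $S$. The initial density $|f|^2$ and the initial current
$2\Im(\overline f\nabla f)$ do not depend on $A$. So (\ref{eq:2.1}) describes the
same initial state for all potentials.

\begin{theorem}                                         \label{theo:2.1}
Let $T>0$ be arbitrary.

a) For any closed contour $\gamma\subset M$, any $\theta\in\R$ and any $\e>0$ there
are $f\in C_0^\infty(S)$ and $\delta>0$ such that, for all $A\in\A$,
\begin{equation}                                        \label{eq:2.2}
\Big|\,|u_A^f(x,t)|^2-4\sin^2\frac{\alpha_A(\gamma)+\theta}{2}\Big|<\e,
\qquad x\in K,\ \ |t-T|<\delta.
\end{equation}

b) Potentials $A,A'\in\A$ are gauge equivalent if and only if
$|u_A^f(\cdot,T)|^2=|u_{A'}^f(\cdot,T)|^2$ on $K$ for all $f\in C_0^\infty(S)$.
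\end{theorem}

For $\theta=0$ part a) is (\ref{eq:1.4}). Part b) says that different gauge classes
are always physically distinguishable.

\section{The proof of the magnetic AB effect}

\subsection{The phase factor of a path}

Let $\sigma$ be a path in $M$ from $x^*$ to the center of $K$. For $x\in K$ let
$\sigma(x)$ be $\sigma$ followed by the segment from the center to $x$. The next
lemma gives a solution that behaves on $K$ like a beam that has traveled along
$\sigma$.

\begin{lemma}                                           \label{lma:3.1}
For any $\sigma$ and any $\e>0$ there are $f\in C_0^\infty(S)$ and $\delta>0$ such
that, for all $A\in\A$,
$$
\Big|u_A^f(x,t)-\exp\Big(i\int_{\sigma(x)}A\cdot dx\Big)\Big|<\e,
\qquad x\in K,\ \ |t-T|<\delta.
$$
\end{lemma}

We shall use the following classical theorem [A].

\medskip
\noindent
{\bf (UC)} {\it If $q$ is smooth, then a solution of $\Delta z=qz$ on a connected
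open subset of $\R^d$ that vanishes on a nonempty open set vanishes identically.}
\medskip

\noindent
By a chain of balls the same is true on any connected manifold that is locally
isometric to $\R^d$. When $V=0$ we need (UC) only for constant $q$, where it
follows from the analyticity of $z$.

\subsection{Passing to the universal cover}

Let $p:\tilde M\to M$ be the universal cover with the lifted Euclidean metric, and
let $P=-\Delta+V\circ p$. We identify $S$ with one of its lifts. Since $\tilde M$ is
simply connected, $\Phi_A$ extends to a primitive of the lift of $A$ on all of
$\tilde M$. For $\varphi\in C_0^\infty(\tilde M)$ define $J_A\varphi\in C_0^\infty(M)$
by
$$
J_A\varphi(x)=\sum_{p(y)=x}e^{i\Phi_A(y)}\varphi(y).
$$
The identity $(-i\nabla-A)e^{i\Phi_A}=e^{i\Phi_A}(-i\nabla)$ gives $H_AJ_A=J_AP$. Put
$$
[\varphi]=\sum_{j=0}^n\ \sup_{A\in\A}\|J_AP^j\varphi\|_{L^2(M)}.
$$
Since $|e^{i\Phi_A}|=1$, we have $[\varphi]\leq C_Q\|\varphi\|_{C^{2n}}$ for $\varphi$
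supported in a compact set $Q$. For $\varphi\in C_0^\infty(S)$ we have
$[\varphi]=\sum_{j=0}^n\|\Delta^j\varphi\|_{L^2}$.

Let $K'\supset K$ be a slightly larger open ball with closure in $M$. On $K'$ a
factor of modulus one conjugates $H_A$ to $-\Delta+V$. Hence interior elliptic
regularity and the Sobolev embedding give
$\sup_K|u|\leq C\sum_{j=0}^n\|H_A^ju\|_{L^2(M)}$ for $u$ in the domain of $H_A^n$,
with $C$ independent of $A$. By the spectral theorem it follows that, for every
bounded continuous $F$ on $[-b,\infty)$,
\begin{equation}                                        \label{eq:3.1}
\sup_{A\in\A}\ \sup_K|F(H_A)J_A\varphi|\leq C\,[\varphi]\,\sup|F|.
\end{equation}

Let $X$ be the Banach space of bounded functions on $\A\times K$ with the supremum
norm. For complex $t$ with $\Im t\leq0$ define $U(t)\varphi\in X$ by
$$
\big(U(t)\varphi\big)(A,x)=\big(e^{-itH_A}J_A\varphi\big)(x).
$$
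In particular $(U(t)f)(A,x)=u_A^f(x,t)$ for $f\in C_0^\infty(S)$ and real $t$. We have
\begin{equation}                                        \label{eq:3.2}
\|U(t)\varphi\|_X\leq Ce^{b|\Im t|}[\varphi],\qquad
i\frac{d}{dt}U(t)\varphi=U(t)P\varphi,
\end{equation}
where the derivative is the complex derivative in the norm of $X$ on the closed
half-plane. The first relation is (\ref{eq:3.1}) with $F=e^{-it\lambda}$. For the
second, apply (\ref{eq:3.1}) to $P^2\varphi$ and
$$
F(\lambda)=\lambda^{-2}\big(e^{-it'\lambda}-e^{-it\lambda}
+i(t'-t)\lambda e^{-it\lambda}\big),
$$
which is $O(|t'-t|^2)$ uniformly in $\lambda\geq-b$ by Taylor's formula.

\subsection{The proof of Lemma \ref{lma:3.1}}

The lift of $\sigma$ starting at $x^*$ ends in one of the sheets over $K'$. Take
$\varphi_\sigma\in C_0^\infty(\tilde M)$ supported in this sheet and equal to $1$ over
$K$. Then
$$
\big(U(0)\varphi_\sigma\big)(A,x)=\exp\Big(i\int_{\sigma(x)}A\cdot dx\Big).
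$$
Since $U(t)f$ is continuous in $t$, it is enough to show that $U(0)\varphi_\sigma$ lies
in the closure of the subspace $U(T)C_0^\infty(S)$ of $X$. Let $\mu\in X^*$ vanish on
this subspace. By the Hahn-Banach theorem we have to prove that
$\mu(U(0)\varphi_\sigma)=0$.

By (\ref{eq:3.2}) the formula $\langle w(t),\varphi\rangle=\mu(U(t)\varphi)$ defines
distributions $w(t)$ on $\tilde M$, $\Im t\leq 0$, and
\begin{equation}                                        \label{eq:3.3}
i\frac{\partial w}{\partial t}=Pw\ \ \mbox{in }\tilde M,\qquad
w(0)=w(T)=0\ \ \mbox{in }S.
\end{equation}
Here $w(T)=0$ in $S$ by the choice of $\mu$, and $w(0)=0$ in $S$ because
$S\cap K=\emptyset$. We shall show that $w(0)=0$ in all of $\tilde M$.

\medskip
{\bf Step 1: $w(t)=0$ in $S$ for $0\leq t\leq T$.}
Put $\hat w(\lambda)=\int_0^Te^{i\lambda t}w(t)dt$, $\lambda\in\C$. Integrating by parts
and using (\ref{eq:3.3}), we get $(\Delta+\lambda)\hat w(\lambda)=0$ in $S$.

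Let $\rho$ be an even mollifier supported in $|x|<\eta$, and let
$S_\eta=\{x_1>R+\eta\}$. For $g\in C_0^\infty(S_\eta)$ and real $t$, (\ref{eq:3.2}) gives
$$
|\langle w(t),\rho*g\rangle|\leq C[\rho*g]\leq C_\rho\|g\|_{L^2}.
$$
Hence $v(\lambda)=\rho*\hat w(\lambda)$ is an entire function of $\lambda$ with values in
$L^2(S_\eta)$. Its Fourier transform $\tilde v$ in $(x_2,\dots,x_n)$ satisfies
$$
\frac{\partial^2\tilde v}{\partial x_1^2}+(\lambda-|\xi|^2)\tilde v=0,
\qquad x_1>R+\eta.
$$
For real $\lambda>|\xi|^2$ the solutions of this equation are periodic in $x_1$, so only
the zero solution is square integrable. Thus, for each $a>0$, the restriction of
$\tilde v(\lambda)$ to $|\xi|<a$ vanishes for $\lambda>a^2$. Being entire, it vanishes
for all $\lambda$. So $v=0$. Letting $\eta\to0$ we get $\hat w(\lambda)=0$ in $S$ for all
$\lambda$, and the claim follows by Fourier inversion.

\medskip
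{\bf Step 2: $w(t)=0$ in $S$ for $\Im t\leq0$.}
For $f\in C_0^\infty(S)$ the function $\langle w(t),f\rangle$ is holomorphic in
$\Im t<0$, continuous up to the real axis, and zero on $(0,T)$. By the Schwarz
reflection principle it is identically zero.

\medskip
{\bf Step 3: $w(0)=0$ in $\tilde M$.}
Put $y(r)=e^{-br}w(-ir)$, $r\geq0$. By (\ref{eq:3.2}), $y$ is a bounded continuous
family of distributions and $y_r=-(P+b)y$. For $s>0$ let
$$
z(s)=\int_0^\infty k(s,r)y(r)dr,\qquad
k(s,r)=\frac{s}{2\sqrt\pi}\,r^{-\frac32}e^{-\frac{s^2}{4r}}.
$$
The kernel satisfies $k_{ss}=k_r$ and tends to zero as $r\to0$ and as $r\to\infty$. An
integration by parts gives $z_{ss}=(P+b)z$, that is,
$$
\frac{\partial^2z}{\partial s^2}+\Delta z=(V\circ p+b)z
\quad\mbox{in }(0,\infty)\times\tilde M.
$$
This equation is elliptic, so $z$ is smooth. By Step 2, $z=0$ in $(0,\infty)\times S$.
By (UC), $z=0$ everywhere. The substitution $r=s^2/(4\tau^2)$ and dominated convergence
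now give
$$
0=z(s)=\frac{2}{\sqrt\pi}\int_0^\infty e^{-\tau^2}y\Big(\frac{s^2}{4\tau^2}\Big)d\tau
\ \longrightarrow\ y(0)=w(0)\quad\mbox{as } s\to0.
$$
In particular $\mu(U(0)\varphi_\sigma)=\langle w(0),\varphi_\sigma\rangle=0$.
\qed

\subsection{The proof of Theorem \ref{theo:2.1}}

a) We may assume that $\gamma$ begins and ends at $x^*$, since adding an arc traversed
in both directions does not change the flux. Let $\sigma_2$ be any path from $x^*$ to the
center of $K$, and let $\sigma_1$ be $\gamma$ followed by $\sigma_2$. Take $f_1,f_2$ from
Lemma \ref{lma:3.1} for these two paths, with an error $\e_1<1$, and put
$f=e^{i\theta}f_1-f_2$. On $K$, for $t$ near $T$ and for all $A$, the modulus $|u_A^f|$
differs from
$$
\big|e^{i(\alpha_A(\gamma)+\theta)}-1\big|
=2\Big|\sin\frac{\alpha_A(\gamma)+\theta}{2}\Big|
$$
by less than $2\e_1$. The squares then differ by less than $12\e_1$, which gives
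(\ref{eq:2.2}).

b) If $A'=A-ig^{-1}\nabla g$, then $u_{A'}^f=g\,u_A^f/g(x^*)$, so the densities agree. If
$A$ and $A'$ are not gauge equivalent, choose $\gamma$ with
$d=\alpha_A(\gamma)-\alpha_{A'}(\gamma)\notin2\pi\Z$. Apply a) with
$\theta=-\alpha_{A'}(\gamma)$ and $\e=2\sin^2\frac d2$. Then
$|u_{A'}^f(x,T)|^2<\e<|u_A^f(x,T)|^2$ on $K$.
\qed

\subsection{One obstacle, the toroid, and several obstacles}

The three cases of [E1, \S3] correspond to three choices of $\gamma$. For one obstacle in
$\R^2$ take a simple contour around it. For a toroid in $\R^3$ take a contour that links
it once. For several obstacles in $\R^2$ take a contour $\gamma_j$ that encloses only the
$j$-th obstacle, however narrow the gaps between the obstacles are.

In each case $\theta=0$ and $\theta=\frac\pi2$ give the densities $2-2\cos\alpha$ and
$2+2\sin\alpha$, up to an error $\e$, where $\alpha=\alpha_A(\gamma)$. So two initial
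states per contour determine $e^{i\alpha}$ with any prescribed accuracy. Each flux is
recovered modulo $2\pi$ together with its sign, even when the total flux is zero.

\medskip
{\bf Remark 3.1.}
The function $f$ depends on $\Omega$, $V$, $K$, $S$, $T$, $\gamma$, $\theta$ and $\e$, but
not on $A$. Normalizing the state therefore multiplies all the densities by the same
constant. Our proof gives no bound on this constant. For the design of an experiment, the
explicit beams of [E1] and [BW] remain more useful when suitable rays exist.

\section{The electric AB effect}

In the model of [E1, \S4] one has $A=0$, and the electron is confined to the unit disk $B$.
A moving wall divides $B$ into two chambers, lying in $x_1>0$ and in $x_1<0$, and
disappears at the time $T$. While the chambers are separated they are given potentials
$V_1(t)$ and $V_2(t)$, so there is no electric field. Let $\alpha_j=\int V_j\,dt$. As in
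[E1], we assume that the problem with the moving wall is uniquely solvable in both
directions of time, so that the state at $t=T$ can be prescribed.

Let $u$ and $v$ be the solutions with and without the potentials, with the same initial
data. In each chamber the potential only multiplies the solution by a phase. Hence
$u(\cdot,T)$ equals $e^{-i\alpha_1}v(\cdot,T)$ for $x_1>0$ and $e^{-i\alpha_2}v(\cdot,T)$
for $x_1<0$. For $t>T$ both $u$ and $v$ solve the free Dirichlet problem in $B$. A
symmetric choice of the state gives an exact formula.

\begin{pro}
Let $v(\cdot,T)\in C_0^\infty(B\setminus\{x_1=0\})$ be nonzero and even in $x_1$. Then
$$
|u|^2=\cos^2\frac{\alpha_1-\alpha_2}{2}\,|v|^2\quad\mbox{for } x_1=0,\ t>T,
$$
and $v\not\equiv0$ on $\{x_1=0,\ T<t<T+\e\}$ for any $\e>0$. In particular the two
densities differ when $\alpha_1-\alpha_2\notin2\pi\Z$.
\end{pro}

{\bf Proof:}
Both solutions are smooth for $t\geq T$, and the evolution preserves parity in $x_1$. So
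$v$ is even, and the even part of $u$ is $\frac12(e^{-i\alpha_1}+e^{-i\alpha_2})v$. The odd
part of $u$ vanishes on $x_1=0$, which gives the formula.

Suppose $v=0$ for $x_1=0$, $T<t<T+\e$. Since $v$ is even, $\partial v/\partial x_1=0$ there
too. Then $v\,{\bf 1}_{\{x_1>0\}}$ solves the free equation in $B\times(T,T+\e)$ and
vanishes for $x_1<0$. By Holmgren's theorem [H, Theorem 8.6.8], a solution of a constant
coefficient equation in a convex open set is zero if it vanishes in a convex open subset
that meets every characteristic hyperplane meeting the larger set. Here the characteristic
hyperplanes are $t=\mbox{const}$. So $v=0$ for $x_1>0$ and, by symmetry, in all of
$B\times(T,T+\e)$. This contradicts the conservation of the $L^2$ norm.
\qed

\end{document}
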